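\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, natbib}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\cP}{\mathcal P}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[theo]

\begin{document}

\title{\bf Closed-Form Bayes Estimates of Bipartite Matchings: A Complete Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bayesian analysis of two overlapping datafiles usually ends with a point estimate of the matching between their records. The standard loss function, due to Sadinle (2017), has three error costs and a cost for leaving a record undecided. Sadinle (2017) and Stringham (2022) gave conditions on these costs under which the Bayes estimate has a closed form. We replace them with necessary and sufficient conditions. We first determine when the decisions can be taken one record at a time, and then give a second closed-form estimate that is optimal on a larger set of costs. Outside this set no closed form exists, in the following sense: a formula that does not use the record labels needs $\log_2 n+O(1)$ nested sums, maxima or other aggregations, where $n$ is the size of the smaller file, and this many suffice. We divide the remaining costs into those for which a simple $O(n\log n)$ algorithm is exact and those for which estimation is as hard as general weighted bipartite matching. For every choice of costs we find the exact worst-case excess loss of a greedy estimate.
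\end{abstract}

\noindent{\it Keywords:} Assignment problem; Bayes estimate; Greedy matching; Loss function; Record linkage; Rejection option.

\section{Introduction}

When two datafiles without internal duplicates are merged, each record can be linked to at most one record of the other file. This restriction ties the linkage decisions together, so that minimizing a posterior expected loss is in general an assignment problem. \citet{GreenMardia06} and \citet{TancrediLiseo11} studied losses that add over record pairs. \citet{Sadinle17} introduced a larger family, in which linking a record to the wrong partner has its own cost and a record may be sent to clerical review. He proved that for certain costs the one-to-one restriction holds automatically, so that the Bayes estimate is obtained by thresholding posterior probabilities. \citet{Stringham22} weakened the condition for the case without clerical review.

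These results give sufficient conditions, and they leave out simple choices such as charging twice as much for any false link as for a missed link. They also cover only estimates in which every link has posterior probability above $1/2$, which can understate the overlap of the files \citep{Baietal23}. Two questions therefore remain. For which losses is the thresholding rule optimal? And when it is not, is there some other closed form?

We answer both questions for all positive values of the losses; Table \ref{t:summary} gives an overview. Section \ref{s:task} sets up the problem and states the earlier results. In Section \ref{s:closed} we find the exact range of the thresholding rule (Theorem \ref{th:sep}) and derive a closed form that holds beyond it (Theorem \ref{th:gain}). In Section \ref{s:limits} we define the depth of a formula and determine, up to an additive constant, the depth that each loss requires (Theorem \ref{th:depth}). This shows that the range of Theorem \ref{th:gain} cannot be enlarged by changing the formula. Section \ref{s:outside} treats exact and greedy estimation for the remaining losses, and Section \ref{s:beta} shows that the conditions of Section \ref{s:closed} stay necessary when the posterior comes from Sadinle's model with its default priors.

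\begin{table}[t]
\centering\footnotesize
\caption{The four classes of losses. Here $(a,b,c,r)=(\lambda_{10},\lambda_{01},\lambda_{11'},\lambda_R)$, the constant $\Lambda$ is given by Equation \eqref{eq:Lambda}, and condition (S) is stated in Theorem \ref{th:sep}.}\label{t:summary}
\medskip
\begin{tabular}{llll}
\hline
Losses & Case $r=\infty$ & Bayes estimate & Depth\\
\hline
(S) holds & $c\ge 2a$, $b\ge a$ & Record by record & $\le 1$\\
(S) fails, $c\ge2\Lambda$ & $c\ge 2a$, $b<a$ & Largest gain & $2$\\
$3\Lambda/2\le c<2\Lambda$ & $3a/2\le c<2a$ & Contraction algorithm & $\log_2n_2+O(1)$\\
$c<3\Lambda/2$ & $c<3a/2$ & As hard as weighted matching & $\log_2n_2+O(1)$\\
\hline
\end{tabular}
\end{table}

\section{The Estimation Task}\label{s:task}

The datafiles $\bX_1$ and $\bX_2$ have $n_1\ge n_2\ge2$ records. We write $Z_j=i$ if record $j\in\bX_2$ matches record $i\in\bX_1$, and $Z_j=n_1+j$ if it has no match. The labels $Z_j$ are distinct, and the matching matrix $\bD$ has entries $\Delta_{ij}=I(Z_j=i)$. Given a posterior distribution of $\bZ$, put
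\[
p_{ij}=\mathbb P(Z_j=i\mid\text{data}),\qquad s_j=\sum_{i=1}^{n_1}p_{ij}.
\]
Let $\cP$ be the set of nonnegative $n_1\times n_2$ matrices whose row and column sums are at most one. This set is the convex hull of the matching matrices \citep[Chapter 7]{LovaszPlummer86}. Hence $P=(p_{ij})$ ranges over all of $\cP$ as the posterior ranges over the distributions on bipartite matchings. In our examples, entries of $P$ that are not specified are zero.

\subsection{Losses and Gains}

An estimate $\hat\bZ$ gives each record $j$ a link $\hat Z_j\le n_1$, a non-link $\hat Z_j=n_1+j$, or a rejection $\hat Z_j=R$, and its links must form a matching. The loss of \citet{Sadinle17} is a sum over $j$. A correct decision costs nothing, and the other costs are
\[
\begin{array}{ll}
a=\lambda_{10} & \text{for a non-link when $j$ has a match,}\\
b=\lambda_{01} & \text{for a link when $j$ has no match,}\\
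c=\lambda_{11'} & \text{for a link when $j$ matches a different record,}\\
r=\lambda_{R} & \text{for a rejection.}
\end{array}
\]
Throughout, $a,b,c\in(0,\infty)$ and $r\in(0,\infty]$. Taking $r=\infty$ rules out rejections and gives \emph{full estimates}. The posterior expected losses of the decisions for record $j$ are
\[
\varepsilon_j(i)=b(1-s_j)+c(s_j-p_{ij}),\qquad \varepsilon_j(n_1+j)=as_j,\qquad \varepsilon_j(R)=r,
\]
and a Bayes estimate minimizes $\sum_j\varepsilon_j(\hat Z_j)$.

A record without a link should get the cheaper of the last two decisions. We therefore identify an estimate with its set of links $M$, with the understanding that an unlinked record is a non-link if $as_j\le r$ and a rejection otherwise. The \emph{gain} from linking $i$ and $j$ is
\begin{equation}\label{eq:gain}
g_{ij}=\phi(s_j,p_{ij}),\qquad \phi(s,p)=\min(as,r)-b(1-s)-c(s-p).
\end{equation}
The posterior expected loss of $M$ is $\sum_j\min(as_j,r)-g(M)$, where $g(M)=\sum_{(i,j)\in M}g_{ij}$. Bayes estimates thus correspond to the matchings that maximize $g(M)$, which we call \emph{optimal}. We call $(i,j)$ a \emph{candidate} if $g_{ij}>0$. Some optimal matching consists of candidates only, and no optimal matching contains a pair of negative gain. \citet{GreenMardia06} use the same reduction for their losses, and Proposition 1 of \citet{Baietal23} discards records without candidates when $r=\infty$.

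\subsection{Existing Closed-Form Estimates}\label{ss:existing}

Minimizing each $\varepsilon_j$ separately, with ties resolved against linking, suggests the rule
\begin{equation}\label{eq:rule}
\hat Z_j=\begin{cases}
i, & \text{if } g_{ij}>0;\\
n_1+j, & \text{if $j$ has no candidate and } as_j\le r;\\
R, & \text{otherwise.}
\end{cases}
\end{equation}
When $r=\infty$ the inequality $g_{ij}>0$ reads
\begin{equation}\label{eq:threshold}
p_{ij}>\frac{b}{a+b}+\frac{c-a-b}{a+b}\,(s_j-p_{ij}).
\end{equation}
Theorem 1 of \citet{Sadinle17} states that \eqref{eq:threshold} gives a Bayes estimate if $b\ge a$ and $c\ge a+b$. The case $(a,b,c)=(1,1,2)$ is due to \citet{TancrediLiseo11}. Theorem 1 of \citet{Stringham22}, the strongest result of this kind that we know, requires $b\ge a$ and $c\ge(3a+b)/2$.

With rejections, Theorem 2 of \citet{Sadinle17} justifies separate minimization if $c\ge b\ge2r$, or if $b\ge a$ and $c\ge a+b$. His Theorem 3 states that if $c\ge b\ge2r$ and $a\ge2r$, then a Bayes estimate is
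\begin{equation}\label{eq:threeway}
\hat Z_j=\begin{cases}
i, & \text{if } \varepsilon_j(i)<r;\\
n_1+j, & \text{if } \varepsilon_j(n_1+j)<r;\\
R, & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{The Possible Sets of Candidates}

The number of candidates that a record of $\bX_2$ can have is governed by the constant
\begin{equation}\label{eq:Lambda}
\Lambda=\max\Big\{\rho,\ a+b-\frac{ab}{\rho}\Big\},\qquad \rho=\min(a,r).
\end{equation}
In particular $\Lambda=a$ whenever $r\ge a$.

\begin{lemm}\label{le:degree}
Let $k\ge2$ be an integer. Then $\phi(s,s/k)\le0$ for all $s\in[0,1]$ if and only if $c\ge k\Lambda/(k-1)$. In that case every candidate satisfies $p_{ij}>s_j/k$, and so each record of $\bX_2$ has at most $k-1$ candidates.
\end{lemm}
\begin{proof}
We have $\phi(0,0)=-b$. For $s>0$,
\[
\frac{\phi(s,s/k)}{s}=\frac{\min(as,r)-b(1-s)}{s}-\frac{k-1}{k}\,c.
\]
The first term on the right equals $a+b-b/s$ on $(0,\rho/a]$, where it increases. It equals $b+(\rho-b)/s$ on $[\rho/a,1]$, where it is monotone. Its maximum is therefore attained at $\rho/a$ or at $1$, and equals $\Lambda$. The last assertion holds because $\phi$ increases in $p$.
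\end{proof}

The converse holds in a strong form: as soon as $k$ candidates are possible, every weighted graph of degree at most $k$ can occur.

\begin{lemm}\label{le:realize}
Let $k\ge2$ and $c<k\Lambda/(k-1)$. There is $\eta>0$, depending only on $k$ and the losses, with the following property. Let $G$ be a bipartite graph between $\bX_1$ and $\bX_2$ with edge weights $w_{ij}\in[-1,1]$, in which the records of $\bX_1$ have degree at most $k$ and those of $\bX_2$ have degree $k$ or $0$. Then there is $P\in\cP$ such that $g_{ij}=\eta w_{ij}$ on the edges of $G$ and $g_{ij}<0$ for all other pairs.
\end{lemm}
\begin{proof}
The function $\psi(s)=\phi(s,s/k)$ is concave and piecewise linear. It is negative at $0$ and, by Lemma \ref{le:degree}, positive somewhere in $(0,1]$. Its smallest zero $s^*$ thus lies in $(0,1)$, and $\psi$ is strictly increasing near $s^*$. Let $\psi^{-1}$ be its inverse there. For a record $j$ of degree $k$, let $\bar w_j$ be the mean weight of its edges, and on these edges put
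\begin{equation}\label{eq:realize}
p_{ij}=\frac{\psi^{-1}(\eta\bar w_j)}{k}+\frac{\eta\,(w_{ij}-\bar w_j)}{c}.
\end{equation}
Set all other entries to zero. Then $s_j=\psi^{-1}(\eta\bar w_j)$. As $\eta\to0$ we have $s_j\to s^*<1$ and $p_{ij}\to s^*/k\in(0,1/k)$, uniformly in the weights, so $P\in\cP$ for small $\eta$. Moreover,
\[
g_{ij}=\psi(s_j)+c(p_{ij}-s_j/k).
\]
This equals $\eta w_{ij}$ on an edge. Off the edges it equals $\eta\bar w_j-cs_j/k$, which is negative for small $\eta$. All gains of a record $j$ of degree $0$ equal $-b$.
\end{proof}

If a record of $\bX_2$ has positive degree smaller than $k$, we \emph{pad} it with edges of weight $-1$ to new records of $\bX_1$. Optimal matchings do not use these edges.

\section{Closed-Form Bayes Estimates}\label{s:closed}

We say that a rule is \emph{valid} if, for every $P\in\cP$, it assigns exactly one decision to each record, its links form a matching, and the result is a Bayes estimate. The results of this section hold for any fixed $n_1\ge n_2\ge2$.

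\subsection{Record-by-Record Estimates}

\begin{theo}\label{th:sep}
The following statements are equivalent.
\begin{enumerate}
\item[1)] The losses satisfy
\begin{equation}\tag{S}
\begin{gathered}
b\ge\min(a,2r),\qquad c\ge2\min(a,r),\\
\text{and, if } a/2<r<a,\qquad 2b(a-r)+c(2r-a)\ge2ar.
\end{gathered}
\end{equation}
\item[2)] Rule \eqref{eq:rule} is valid.
\item[3)] For every $P\in\cP$, some Bayes estimate minimizes each $\varepsilon_j$ separately.
\end{enumerate}
\end{theo}
\begin{proof}
The function $s\mapsto\phi(s,1/2)$ is piecewise linear, and its only possible breakpoint is $s=r/a$. The three inequalities in (S) say that it is nonpositive at $s=1/2$, at $s=1$, and at $s=r/a$ when this point lies in $(1/2,1)$. Hence (S) is equivalent to
\begin{equation}\label{eq:half}
\phi(s,1/2)\le0\quad\text{for all } s\in[1/2,1].
\end{equation}

$1)\Rightarrow2)$. Let $p\le1/2$ and $p\le s\le1$. If $s\ge1/2$, then $\phi(s,p)\le\phi(s,1/2)\le0$. If $s<1/2$, then $\phi(s,p)\le\phi(s,s)\le\phi(1/2,1/2)\le0$, because $\phi(s,s)=\min(as,r)-b(1-s)$ is increasing. Every candidate therefore has $p_{ij}>1/2$. We finish as in \citet{Sadinle17}: a row or column of $P$ has at most one such entry, so the candidates form a matching, and this matching is optimal.

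$2)\Rightarrow3)$. When $j$ has at most one candidate, \eqref{eq:rule} selects a minimizer of $\varepsilon_j$.

$3)\Rightarrow1)$. If \eqref{eq:half} fails, then by continuity $\phi(s,1/2)>0$ for some $s\in[1/2,1)$. Let the first two columns of $P$ both equal $(1/2,\,s-1/2,\,0,\dots,0)^\top$. Then $P\in\cP$, and the link to $i=1$ is the unique minimizer of both $\varepsilon_1$ and $\varepsilon_2$. No estimate contains both links.
\end{proof}

\begin{coro}\label{co:full}
For full estimates, the thresholding rule \eqref{eq:threshold} is valid if and only if $\lambda_{01}\ge\lambda_{10}$ and $\lambda_{11'}\ge2\lambda_{10}$.
\end{coro}

The lower bound on $c$ thus need not grow with $b$, as it does in both earlier results. For instance, $(a,b,c)=(1,2,2)$ is now covered. With rejections, the losses $(a,b,c,r)=(4,5,7,3)$ satisfy (S) although $c<2a$ and $b<2r$. For them, conflicts are prevented only by the non-link and the rejection acting together. The losses $(4,4,6,3)$ violate only the third inequality in (S), so that inequality cannot be dropped.

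We can also give the exact range of the simpler rule \eqref{eq:threeway}.

\begin{prop}\label{pr:threeway}
For $r<\infty$, rule \eqref{eq:threeway} is valid if and only if $\min(b,c)\ge2r$ and $r/a+r/b\le1$.
\end{prop}
\begin{proof}
Under these conditions $\varepsilon_j(i)\ge2r(1-p_{ij})$, so $\varepsilon_j(i)<r$ implies $p_{ij}>1/2$. It also implies $s_j>1-r/b\ge r/a$, and hence $\varepsilon_j(n_1+j)>r$. Each record thus has at most one decision cheaper than rejection, the rule minimizes each $\varepsilon_j$, and the links form a matching.

Conversely, if $c<2r$, a column $(1/2,1/2,0,\dots,0)^\top$ receives two links. If $b<2r$, two columns equal to $(1/2,0,\dots,0)^\top$ are both linked to $i=1$. If $r/a+r/b>1$, there is $s\in(0,1)$ with $1-r/b<s<r/a$, and a column $(s,0,\dots,0)^\top$ receives both a link and a non-link.
\end{proof}

\subsection{Resolving Conflicts by the Largest Gain}

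When (S) fails, several records of $\bX_2$ may compete for one record of $\bX_1$. The \emph{largest-gain rule} settles the competition as follows. Let $j^*(i)$ be any maximizer of $g_{ij}$ over $j$, and put
\begin{equation}\label{eq:largest}
\hat Z_j=\begin{cases}
i, & \text{if } g_{ij}>0 \text{ and } j=j^*(i);\\
n_1+j, & \text{if there is no such $i$ and } as_j\le r;\\
R, & \text{otherwise.}
\end{cases}
\end{equation}

\begin{theo}\label{th:gain}
Rule \eqref{eq:largest} is valid if and only if $c\ge2\Lambda$. In particular, for full estimates it is valid if and only if $\lambda_{11'}\ge2\lambda_{10}$, whatever the value of $\lambda_{01}$.
\end{theo}
\begin{proof}
If $c\ge2\Lambda$, then each $j$ has at most one candidate by Lemma \ref{le:degree}, so the links in \eqref{eq:largest} form a matching. Its gain is $\sum_i\max(0,\max_jg_{ij})$, which bounds the gain of every matching. If $c<2\Lambda$, choose $s$ with $\phi(s,s/2)>0$ and let $(s/2,s/2,0,\dots,0)^\top$ be the only nonzero column of $P$. The rule gives that record two links.
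\end{proof}

Condition (S) implies $c\ge2\Lambda$, since under (S) we showed that $\phi(s,p)\le0$ for $p\le1/2$. The range of Theorem \ref{th:gain} is strictly larger, and it includes losses under which links of probability below $1/2$ are declared.

It matters that competitors are ranked by gain. Ranking by posterior probability, which \citet{Kundingeretal24} use to resolve conflicts in a relaxed model, need not be optimal here. Take $(a,b,c,r)=(4,1,8,\infty)$, so that $g_{ij}=8p_{ij}-3s_j-1$, and
\[
P=\begin{pmatrix}.55&.40\\ .45&0\end{pmatrix},\qquad (g_{ij})=\begin{pmatrix}.4&1\\ -.4&-2.2\end{pmatrix}.
\]
The only link of the Bayes estimate is $(1,2)$, although $p_{11}>1/2>p_{12}$.

\section{The Limits of Closed-Form Estimation}\label{s:limits}

The failure of \eqref{eq:largest} for $c<2\Lambda$ does not by itself exclude a more elaborate formula. To exclude one we need a definition, and we choose a generous one.

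\subsection{Formulas and Their Depth}

A \emph{formula} is a real-valued expression in $P$ and in finitely many free indices, each of which ranges over one of the two files. Formulas are built by three rules.
\begin{enumerate}
\item[(F1)] The entries $p_{ij}$, and the indicators $I(x=y)$ for indices $x,y$ of the same file, are formulas of depth $0$.
\item[(F2)] Any function of finitely or countably many formulas of depth at most $d$, having finitely many free indices in total, is a formula of depth at most $d$.
\item[(F3)] If $F$ has depth at most $d$, then any symmetric function of the values of $F$, as one index runs over its file, is a formula of depth at most $d+1$. That index is then no longer free.
\end{enumerate}
Rule (F2) allows arithmetic, comparisons, case distinctions and limits at no cost. Rule (F3) covers sums, products, maxima, counts and quantiles over a file, and the depth counts how deeply these are nested. All functions may depend on the losses and on $n_1,n_2$, and they need not be continuous. The essential restriction is that a formula cannot look at the numerical labels of the records. By induction, its value is unchanged when the records are relabeled within each file, both in $P$ and in the free indices. This definition is modeled on the aggregate logics of \citet{Hellaetal01}.

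A formula $F(i,j)$ \emph{gives the Bayes estimate} if $F(i,j)=I((i,j)\in M^*)$ for all $i,j$ whenever $P\in\cP$ has a unique optimal matching $M^*$. We ask nothing in the case of ties, which a formula may be unable to break. Let $D$ be the smallest depth of such a formula for the given losses and file sizes. We say that the Bayes estimate has a \emph{closed form} if $D$ stays bounded as the files grow.

\subsection{A Formula for All Losses}

We first show that $D$ is always finite. The idea of reading a unique optimal matching from the dominant term of a determinant is due to \citet{MVV87}, and the inversion of a matrix through traces of its powers follows \citet{Csanky76}.

\begin{prop}\label{pr:det}
Let $B$ be the $n_1\times n_2$ matrix with entries $B_{ij}=\exp(\beta g_{ij})$. If the optimal matching $M^*$ is unique, then
\begin{equation}\label{eq:det}
I((i,j)\in M^*)=\lim_{\beta\to\infty}B_{ij}\,\big[B(\mathrm{Id}+B^\top B)^{-1}\big]_{ij}.
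\end{equation}
Consequently $D\le\lceil\log_2n_2\rceil+3$ for all losses.
\end{prop}
\begin{proof}
Put $A=B^\top B$ and $Q=\det(\mathrm{Id}+A)$. Expanding $Q$ in principal minors of $A$ and applying the Cauchy--Binet formula shows that $Q$ is the sum of the squares of all minors of $B$, the empty minor being $1$. Hence
\[
Q=\sum_{(M,M')}\pm\prod_{(i,j)\in M}B_{ij}\prod_{(i,j)\in M'}B_{ij}=\sum_{(M,M')}\pm\, e^{\beta[g(M)+g(M')]},
\]
where $M$ and $M'$ are matchings that cover the same records, and the sign is positive if $M=M'$. Regard $Q$ as a polynomial in the entries of $B$. The operator $B_{ij}\,\partial/\partial B_{ij}$ multiplies the term $(M,M')$ by $I((i,j)\in M)+I((i,j)\in M')$. The term $(M^*,M^*)$ has a strictly larger exponent than all others, so
\[
B_{ij}\,\frac{\partial\log Q}{\partial B_{ij}}\longrightarrow 2I((i,j)\in M^*)\qquad(\beta\to\infty).
\]
Since $\partial\log Q/\partial B_{ij}=2[B(\mathrm{Id}+A)^{-1}]_{ij}$, this proves \eqref{eq:det}.

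Now let $L=\lceil\log_2n_2\rceil$. The quantities $s_j$ and $B_{ij}$ have depth at most $1$, and the entries of $A$ have depth at most $2$. A matrix product adds one to the depth, so by repeated halving the entries of $A,\dots,A^{n_2}$ have depth at most $L+2$. For $k\le n_2$, the traces $\operatorname{tr}A^k$ and the entries of $BA^k$ then have depth at most $L+3$. By the Cayley--Hamilton theorem and Newton's identities, $(\mathrm{Id}+A)^{-1}$ is a polynomial in $A$ of degree less than $n_2$ whose coefficients are functions of these traces. Forming \eqref{eq:det} along $\beta=1,2,\dots$ therefore requires only (F2).
\end{proof}

\subsection{The Depth of the Bayes Estimate}

\begin{theo}\label{th:depth}
Let $n_1\ge n_2\ge2$.
\begin{enumerate}
\item[1)] If (S) holds, then $D\le1$.
\item[2)] If (S) fails and $c\ge2\Lambda$, then $D=2$.
\item[3)] If $c<2\Lambda$, then $\log_2n_2-3<D\le\lceil\log_2n_2\rceil+3$.
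\end{enumerate}
In particular, the Bayes estimate has a closed form if and only if $c\ge2\Lambda$.
\end{theo}

The lower bound in part 3) combines Lemma \ref{le:realize} with a locality argument. Such arguments are well known in logic \citep{Hellaetal01}, and the device of moving a twist is familiar from \citet{CFI92}. We give the argument in full.

\begin{proof}
1) By Theorem \ref{th:sep} we can take $F(i,j)=I(g_{ij}>0)$.

2) By Theorem \ref{th:gain} we can take $F(i,j)=I(g_{ij}>0)\,I(g_{ij}=\max_{j'}g_{ij'})$, so $D\le2$. For the lower bound, note that a formula $F(i,j)$ of depth at most $1$ depends on $P$ only through row $i$ and column $j$. The continuous function $\phi(\cdot,1/2)$ is positive somewhere on $[1/2,1]$ because \eqref{eq:half} fails, and it is nonpositive at $1$ by Lemma \ref{le:degree}. We can therefore choose $\sigma_0,\sigma_1,\sigma_2\in[1/2,1)$ with
\[
\phi(\sigma_0,1/2)>\phi(\sigma_1,1/2)>\phi(\sigma_2,1/2)>0.
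\]
Let the upper left block of $P$ be
\[
\begin{pmatrix}1/2&1/2\\ \sigma_1-1/2&\sigma-1/2\end{pmatrix},\qquad \sigma\in\{\sigma_0,\sigma_2\}.
\]
In the first two columns every entry below the first row is less than $s_j/2$, so its gain is negative by Lemma \ref{le:degree}. The gains in the other columns equal $-b$. The unique optimal matching is thus $\{(1,2)\}$ if $\sigma=\sigma_0$ and $\{(1,1)\}$ if $\sigma=\sigma_2$. The two matrices have the same first row and first column, so $D\ge2$.

3) The upper bound is Proposition \ref{pr:det}. We show that if $n_2\ge2^{d+1}+6$, then no formula of depth at most $d$ gives the Bayes estimate. This implies $n_2<2^{D+1}+6\le2^{D+3}$, which is the lower bound.

\emph{Two parallel paths.} Let $K=2^d+1$. For $\ell=0,\dots,2K$, let \emph{layer} $\ell$ consist of two records $x_\ell,y_\ell$, taken from $\bX_2$ if $\ell$ is even and from $\bX_1$ if $\ell$ is odd. Let $G$ consist of the paths $x_0x_1\cdots x_{2K}$ and $y_0y_1\cdots y_{2K}$. Give all edges weight $1$, except that
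\[
w(x_0x_1)=\tfrac25,\quad w(x_{2K-1}x_{2K})=\tfrac15,\quad w(y_0y_1)=\tfrac45,\quad w(y_{2K-1}y_{2K})=\tfrac35 .
\]
For $1\le t\le2K-2$, let $G^t$ be obtained by a \emph{twist} at $t$: the edges $x_tx_{t+1}$ and $y_ty_{t+1}$ are replaced by $x_ty_{t+1}$ and $y_tx_{t+1}$, again of weight $1$. Pad the four end records in the same way in all these graphs. This uses $2K+4=2^{d+1}+6$ records of $\bX_1$ and $2K+2$ records of $\bX_2$, and we leave the other records isolated.

Let $P$ and $P^t$ be the matrices given by \eqref{eq:realize} with $k=2$. A column in \eqref{eq:realize} depends only on the weights at that record, and so:
\begin{enumerate}
\item[(i)] $P$ and $P^t$ differ only in entries that join layers $t$ and $t+1$;
\item[(ii)] for $t<t'$, exchanging the labels of $x_\ell$ and $y_\ell$ for all $t<\ell\le t'$ turns $P^t$ into $P^{t'}$.
\end{enumerate}

\emph{The twist changes the estimate.} In either graph, each of the two paths has $K$ records of $\bX_1$ and $K+1$ records of $\bX_2$, so a matching in the path misses at least one of the latter. Each covered record of $\bX_2$ contributes $1$ if it is interior, and the weight of its edge if it is an end. The best choice is to miss only the lighter end, and exactly one matching does so. Both optimal matchings are therefore unique. In $G$ the end opposite to $x_0$ has weight $1/5$, so $x_0$ is linked to $x_1$. In $G^t$ the opposite end has weight $3/5$, so $x_0$ is not linked.

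\emph{Shallow formulas do not detect the twist.} Define the set of layers
\[
W(t,e)=\{t-2^e+1,\dots,t+2^e\}.
\]
We claim that if $F$ has depth at most $e$, if $W(t,e)\subseteq\{1,\dots,2K-1\}$, and if no free index of $F$ is assigned to a record in the layers $W(t,e)$, then $F$ has the same value on $P$ and $P^t$.

We use induction on the construction of $F$. For (F1) the claim follows from (i), and (F2) preserves it. For (F3), let $F$ aggregate a formula $F'$ of depth at most $e-1$ over an index $z$. It suffices to show that $F'$ has the same value on $P$ and $P^t$ for each value of $z$. If $z$ lies in a layer $\ell\le t$, put $t'=t+2^{e-1}$; otherwise put $t'=t-2^{e-1}$. Then $W(t',e-1)$ is a half of $W(t,e)$, and its layers contain neither $z$ nor the other free indices. The relabeling in (ii) between $P^t$ and $P^{t'}$ moves only records in these layers, so it fixes all free indices of $F'$. Thus $F'$ has the same value on $P^t$ and $P^{t'}$. By the induction hypothesis it has the same value on $P^{t'}$ and $P$. This proves the claim.

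Finally, $W(K,d)=\{2,\dots,2K-1\}$ avoids layers $0$ and $1$. Any formula of depth at most $d$ therefore has the same value at $(x_1,x_0)$ on $P$ and on $P^K$, and is wrong on one of them.
\end{proof}

\section{Estimates Outside the Closed-Form Range}\label{s:outside}

Equation \eqref{eq:det} is not meant for numerical use, so we now turn to algorithms. We assume that $P$ is given as a list of its $N$ nonzero entries, as it would be when estimated from posterior draws, and we count arithmetic operations and comparisons at unit cost.

\subsection{Exact Estimates}

A second change occurs at $c=3\Lambda/2$. The algorithm below adapts the contraction steps used by \citet{Edmonds67} for branchings and by \citet{KarpSipser81} for unweighted matchings. The reduction uses the standard device of splitting a vertex into a path.

\begin{theo}\label{th:algo}
Fix the losses.
\begin{enumerate}
\item[1)] If $c\ge3\Lambda/2$, a Bayes estimate can be computed in $O(N+n_2\log n_2)$ operations.
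\item[2)] If $c<3\Lambda/2$, every maximum-weight bipartite matching problem with $E$ edges reduces, in $O(E)$ operations, to finding a Bayes estimate for one $P\in\cP$ with $n_1,n_2,N=O(E)$.
\end{enumerate}
\end{theo}
\begin{proof}
1) By Lemma \ref{le:degree}, each $j$ has at most two candidates, and they appear in the list of nonzero entries. Create a \emph{group} for each $i$ that belongs to a candidate. Give it one \emph{option} of value $g_{ij}$, which uses record $j$, for each candidate $(i,j)$, and a null option of value $0$, which uses no record. We must select one option per group, using no record twice, so as to maximize the total value. Two properties will be maintained: each record is used by at most two options, and each group has an option that uses no record.

Take any group $V$ and its most valuable option $o$. There are two cases.

If no option of another group uses the same record as $o$, and in particular if $o$ uses no record, then any solution can switch $V$ to $o$ without loss. We select $o$ and delete $V$.

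Otherwise $o$ uses the same record as an option $o'$ of another group $V'$. A solution that selects neither $o$ nor $o'$ can switch $V$ to $o$ without loss, so some optimal solution selects exactly one of them. We merge $V$ and $V'$ into a single group. Its options are those of $V\setminus\{o\}$, with their values increased by the value of $o'$, and those of $V'\setminus\{o'\}$, with their values increased by the value of $o$. Selecting an option of the first kind stands for selecting it together with $o'$, and selecting one of the second kind stands for selecting it together with $o$. This is a value-preserving bijection between the solutions of the new problem and the old solutions that select exactly one of $o,o'$.

Both cases preserve the two properties and lower the number of groups by one. We continue until no group is left and then undo the merges, which gives an optimal solution.

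Initially there are at most $2n_2$ groups and $4n_2$ options. Store each group in a leftist heap with keys kept as differences. Merging two heaps, removing the top element, and adding a constant to all keys then take $O(\log n_2)$ operations each, as does locating the group of an option by a disjoint-set structure \citep[Chapters 2 and 3]{Tarjan83}. The option $o'$ is marked, and is removed if it reaches the top. In total there are $O(n_2)$ such operations. To undo a merge we need only know whether the selected option came from $V$ or from $V'$. This takes constant time once the leaves of the forest of merges are numbered from left to right.

2) Remove edges of nonpositive weight and isolated vertices, and scale the weights into $(0,1/2]$. Replace each vertex $v$, of degree $d$, by a path $v_1u_1v_2\cdots u_{d-1}v_d$ with edges of weight $1$, and attach the $\ell$th original edge of $v$ to $v_\ell$. Placing the $v_\ell$ on the side of $v$ and the $u_\ell$ on the other side gives a bipartite graph with $O(E)$ edges and degrees at most three.

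For each $\ell$, the path has a matching of $d-1$ edges that avoids $v_\ell$, and it has no larger matching. Suppose that a matching of the new graph uses $q\ge2$ original edges at $v_1,\dots,v_d$. It then uses at most $d-q$ edges of the path. Dropping $q-1$ of those original edges and rematching the path increases its weight by at least $(q-1)/2$. Hence the original edges in a maximum-weight matching of the new graph form a matching of the original graph. Every matching of the original graph extends by exactly $\sum_v(\deg v-1)$ path edges and no more, so the matching obtained has maximum weight.

Now pad the new graph, add isolated records so that $n_1\ge n_2\ge2$, and apply Lemma \ref{le:realize} with $k=3$. Each entry \eqref{eq:realize} takes $O(1)$ operations because $\psi$ is piecewise linear.
\end{proof}

\subsection{Greedy Estimates}

For arbitrary losses one may simply accept links in decreasing order of merit. An adjustment is needed when $c$ is small, because a link can then have positive gain even if $p_{ij}=0$. Since $n_1\ge n_2$, record $j$ can always secure the gain $f_j=\max\{0,\phi(s_j,0)\}$, whatever the other records do. We therefore rank the pairs by
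\[
h_{ij}=g_{ij}-f_j=\min(g_{ij},\,cp_{ij}).
\]
The \emph{greedy estimate} scans the pairs with $h_{ij}>0$ in nonincreasing order, and links a pair if both of its records are still free. It then links each remaining $j$ with $f_j>0$ to any free record of $\bX_1$. If $c\ge\Lambda$, all $f_j$ vanish and the second step is void.

It is classical that a greedy matching has at least half the maximum weight \citep[see][]{Avis83}. Here we can determine its worst \emph{excess loss}, that is, its posterior expected loss minus that of a Bayes estimate. Put
\[
\kappa=\max\Big\{0,\ \max_{0\le s\le1}\min\big[\phi(s,s/2),\,cs/2\big]\Big\}.
\]
By Lemma \ref{le:degree}, $\kappa=0$ exactly when $c\ge2\Lambda$. For full estimates, $\kappa=\max\{0,\min(a,c)-c/2\}$, since for $c<2a$ both terms of the minimum increase with $s$.

\begin{theo}\label{th:greedy}
For all losses and all $n_2$, the supremum of the excess loss of the greedy estimate, over $n_1\ge n_2$ and $P\in\cP$, equals $\kappa\lfloor n_2/2\rfloor$.
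\end{theo}
\begin{proof}
Let $M$ be the matching built in the first step, and let $M'$ maximize $h(M')=\sum_{(i,j)\in M'}h_{ij}$ among matchings of pairs with $h_{ij}>0$. Every matching has gain at most $h(M')+\sum_jf_j$. The greedy estimate links every $j$ with $f_j>0$, and the links of its second step have $h_{ij}=cp_{ij}\ge0$, so its gain is at least $h(M)+\sum_jf_j$. Let $H_t$ be the set of pairs with $h_{ij}>t$. The excess loss is then at most
\[
h(M')-h(M)=\int_0^\infty\big(|M'\cap H_t|-|M\cap H_t|\big)\,dt .
\]
Because of the order of the scan, $M\cap H_t$ is a matching in $H_t$ that is maximal under inclusion. It therefore has at least half as many edges as $M'\cap H_t$, and the integrand is at most $\lfloor n_2/2\rfloor$.

If a record $j$ belongs to two pairs of $H_t$, one of them has $p_{ij}\le s_j/2$, and then $t<h_{ij}\le\kappa$. For $t\ge\kappa$ the graph $H_t$ is thus a disjoint union of stars centered in $\bX_1$. In such a graph every maximal matching has maximum size, so the integrand is nonpositive. This proves the upper bound.

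For the lower bound we may assume that $\kappa>0$. Let $s>0$ attain $\kappa$. In a column with sum $s$ we have $h_{ij}=\kappa+c(p_{ij}-s/2)$ and $f_j=f:=\max\{0,\phi(s,0)\}$. Fix $0<\delta<s/2$ and an integer $T\ge2$. For records $i,i'\in\bX_1$ and $j,j'\in\bX_2$ put
\[
p_{ij}=s/2+\delta,\qquad p_{i'j}=p_{ij'}=s/2-\delta,
\]
and spread the remaining probability $s/2+\delta$ of column $j'$ evenly over $T$ further records. Let $P$ consist of $\lfloor n_2/2\rfloor$ disjoint copies of this block. The greedy estimate begins by linking $(i,j)$ in every copy, after which $j'$ can gain at most $f+c/T$. Its gain per copy is thus at most $2f+\kappa+c\delta+c/T$. The links $(i',j)$ and $(i,j')$ gain $2f+2\kappa-2c\delta$. The difference tends to $\kappa$ as $\delta\to0$ and $T\to\infty$.
\end{proof}

For example, with $a=b=c=1$ and no rejections, the loss counts wrong decisions. The greedy estimate then makes at most $n_2/4$ more wrong decisions than the Bayes estimate in posterior expectation, and the constant $1/4$ cannot be lowered.

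\section{Posteriors from Beta Record Linkage}\label{s:beta}

So far the posterior has been arbitrary. One might hope that the posteriors of an actual linkage model are special enough to allow weaker conditions. We show that this is not so for the \emph{beta record linkage} model of \citet{Sadinle17} with the flat priors used in that article.

We need only binary comparisons. Given $\bZ$ and the parameters, the comparisons are independent. A pair agrees in field $\ell$ with probability $m_\ell$ if it is a match, and with probability $u_\ell$ otherwise. A comparison is left out of the likelihood when the field is missing from either record. The parameters $m_\ell,u_\ell$ have independent uniform priors. Of the beta prior $\pi(\bZ)$ we use only that it is positive on every matching.

\begin{theo}\label{th:dense}
Let $n_1\ge3$. As the number of fields and the contents of the datafiles vary, the posterior matrices $P$ of this model form a dense subset of $\cP$.
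\end{theo}
\begin{proof}
For a real $n_1\times n_2$ matrix $w$, let $P(w)$ be the mean of $\bD$ under the distribution proportional to $\pi(\bZ)\exp\langle w,\bD\rangle$. We first recall the usual exponential-family argument that every interior point $P$ of $\cP$ has this form. The function
\[
w\mapsto\log\sum_{\bZ}\pi(\bZ)\exp\langle w,\bD-P\rangle
\]
tends to infinity with $\|w\|$, because $\max_{\bD}\langle w,\bD-P\rangle\ge\delta\|w\|$ for some $\delta>0$. At a minimizer its gradient $P(w)-P$ vanishes. Since $P(w)$ is continuous in $w$, it remains to obtain a dense set of matrices $w$ from datafiles.

Consider a field that is recorded only for two records $i\ne i'$ of $\bX_1$ and one record $j$ of $\bX_2$, and integrate out its parameters. If $Z_j\in\{i,i'\}$, one comparison comes from a match and the other from a non-match, so the field contributes the factor $1/4$. Otherwise both come from non-matches. The factor is then $\int_0^1u^2\,du=1/3$ if both comparisons are agreements, and $\int_0^1u(1-u)\,du=1/6$ if exactly one is. Up to constants, these two kinds of field multiply the posterior by
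\[
(3/4)^{\Delta_{ij}+\Delta_{i'j}}\qquad\text{and}\qquad(3/2)^{\Delta_{ij}+\Delta_{i'j}} .
\]
With $k$ fields of the first kind and $k'$ of the second, we add $k'\log(3/2)-k\log(4/3)$ to both $w_{ij}$ and $w_{i'j}$. The ratio of the two logarithms is irrational by unique factorization, so these numbers are dense in $\mathbb R$. Finally, for $n_1\ge3$ the sums $e_i+e_{i'}$ of two distinct unit vectors span $\mathbb R^{n_1}$, because
\[
2e_i=(e_i+e_{i'})+(e_i+e_{i''})-(e_{i'}+e_{i''}).
\]
Every column of $w$ can therefore be approximated arbitrarily well.
\end{proof}

The counterexamples in Section \ref{s:closed} rest on finitely many strict inequalities, so they persist when $P$ is slightly perturbed within $\cP$. The same is true of the first greedy choices in the proof of Theorem \ref{th:greedy}, and the bounds on the gains there vary continuously. We obtain the following.

\begin{coro}
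For $n_1\ge3$, Theorems \ref{th:sep}, \ref{th:gain} and \ref{th:greedy}, Corollary \ref{co:full} and Proposition \ref{pr:threeway} remain true when $\cP$ is replaced by the set of posterior matrices of beta record linkage with flat priors.
\end{coro}

Density does not transfer Theorem \ref{th:depth}, because formulas may be discontinuous. That theorem does hold for the posteriors obtained when $m_\ell$ and $u_\ell$ take arbitrary known values. In that case a field recorded only for $i$ and $j$, on which they agree, adds $\log(m_\ell/u_\ell)$ to $w_{ij}$, so every interior point of $\cP$ occurs exactly. Replacing each entry $p$ by $(1-\delta)p+\delta/(2n_1)$ moves the matrices in the proof into the interior. Formulas of the same depth still cannot distinguish them, and for small $\delta$ their unique optimal matchings do not change.

\section{Discussion and Future Work}

For the losses of \citet{Sadinle17}, the existence of a closed-form Bayes estimate comes down to the single inequality $\lambda_{11'}\ge2\Lambda$. Without rejections it says that a link to the wrong record costs at least twice as much as a missed link. In this range the largest-gain rule is exact, and it reduces to the earlier thresholding rules whenever they are valid. The rules and algorithms apply unchanged to the empirical distribution of posterior draws, since it is also a distribution on bipartite matchings.

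Our negative results concern the worst case. For a particular dataset the candidates may form a matching even though (S) fails, and \eqref{eq:rule} is then optimal. The datafiles in Theorem \ref{th:dense} have many fields and many missing values, and the matrices in Theorem \ref{th:depth} have many equal entries. Part 2) of Theorem \ref{th:algo} is a reduction and does not give an unconditional lower bound on running time. It would be useful to know how often long chains of candidates arise under realistic sampling models. It would also be of interest to carry out a similar classification for the losses of \citet{AleshinSadinle23}, which allow several files and duplicates within files.

\begin{thebibliography}{99}

\bibitem[Aleshin-Guendel and Sadinle(2023)]{AleshinSadinle23}
Aleshin-Guendel, S. and Sadinle, M. (2023). Multifile partitioning for record linkage and duplicate detection. \emph{Journal of the American Statistical Association}, 118. arXiv:2110.03839.

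\bibitem[Avis(1983)]{Avis83}
Avis, D. (1983). A survey of heuristics for the weighted matching problem. \emph{Networks}, 13:475--493.

\bibitem[Bai et~al.(2023)]{Baietal23}
Bai, E.~A., Binette, O., and Reiter, J.~P. (2023). Optimal $F$-score clustering for bipartite record linkage. arXiv:2311.13923.

\bibitem[Cai et~al.(1992)]{CFI92}
Cai, J.-Y., F\"urer, M., and Immerman, N. (1992). An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12:389--410.

\bibitem[Csanky(1976)]{Csanky76}
Csanky, L. (1976). Fast parallel matrix inversion algorithms. \emph{SIAM Journal on Computing}, 5:618--623.

\bibitem[Edmonds(1967)]{Edmonds67}
Edmonds, J. (1967). Optimum branchings. \emph{Journal of Research of the National Bureau of Standards}, 71B:233--240.

\bibitem[Green and Mardia(2006)]{GreenMardia06}
Green, P.~J. and Mardia, K.~V. (2006). Bayesian alignment using hierarchical models, with applications in protein bioinformatics. \emph{Biometrika}, 93:235--254.

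\bibitem[Hella et~al.(2001)]{Hellaetal01}
Hella, L., Libkin, L., Nurmonen, J., and Wong, L. (2001). Logics with aggregate operators. \emph{Journal of the ACM}, 48:880--907.

\bibitem[Karp and Sipser(1981)]{KarpSipser81}
Karp, R.~M. and Sipser, M. (1981). Maximum matchings in sparse random graphs. In \emph{22nd Annual Symposium on Foundations of Computer Science}, pages 364--375.

\bibitem[Kundinger et~al.(2024)]{Kundingeretal24}
Kundinger, B., Reiter, J.~P., and Steorts, R.~C. (2024). Efficient and scalable bipartite matching with fast beta linkage (fabl). \emph{Bayesian Analysis}. doi:10.1214/24-BA1427.

\bibitem[Lov\'asz and Plummer(1986)]{LovaszPlummer86}
Lov\'asz, L. and Plummer, M.~D. (1986). \emph{Matching Theory}. North-Holland, Amsterdam.

\bibitem[Mulmuley et~al.(1987)]{MVV87}
Mulmuley, K., Vazirani, U.~V., and Vazirani, V.~V. (1987). Matching is as easy as matrix inversion. \emph{Combinatorica}, 7:105--113.

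\bibitem[Sadinle(2017)]{Sadinle17}
Sadinle, M. (2017). Bayesian estimation of bipartite matchings for record linkage. \emph{Journal of the American Statistical Association}, 112:600--612. arXiv:1601.06630.

\bibitem[Stringham(2022)]{Stringham22}
Stringham, T. (2022). Fast Bayesian record linkage with record-specific disagreement parameters. \emph{Journal of Business \& Economic Statistics}, 40. arXiv:2003.04238.

\bibitem[Tancredi and Liseo(2011)]{TancrediLiseo11}
Tancredi, A. and Liseo, B. (2011). A hierarchical Bayesian approach to record linkage and population size problems. \emph{Annals of Applied Statistics}, 5:1553--1585.

\bibitem[Tarjan(1983)]{Tarjan83}
Tarjan, R.~E. (1983). \emph{Data Structures and Network Algorithms}. SIAM, Philadelphia.

\end{thebibliography}

\end{document}
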